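\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\db}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Extremal Sets in Reverse Triangle Inequalities for Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove that the best constant in the reverse
triangle inequality for logarithmic potentials on a plane continuum is at most
$4G/\pi$, where $G$ is Catalan's constant, with equality only for segments.
This settles a conjecture of Pritsker. We also show that, for each fixed number
of potentials, disks give the least constant among all compact sets.

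As an application, we prove that Borwein's exact inequality for products of
polynomials on a segment holds on every continuum once the degree exceeds an
absolute constant. For such degrees, this is the upper bound in a refined
conjecture of Pritsker and Ruscheweyh.

\section{Sums of potentials and the segment conjecture}

Let $E\subset\C$ be a compact set of capacity $\cp(E)>0$, with equilibrium
measure $\mu_E$, and put $d_E(z):=\max_{t\in E}|z-t|$. The potential of a
positive compactly supported measure $\nu$ is
$p_\nu(z):=\int\log|z-t|\,d\nu(t)$. Pritsker and Saff found by how much a sum of
suprema of potentials can exceed the supremum of their sum.

\begin{theorem}[\cite{PS}]\label{PS}
Let $m\ge2$, and let $\nu_1,\dots,\nu_m$ be positive compactly supported
measures whose masses add up to $1$. Then
\begin{equation}\label{rti}
\sum_{j=1}^m\sup_E p_{\nu_j}\le C_E(m)+\sup_E\sum_{j=1}^m p_{\nu_j},
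\end{equation}
with the best possible constant
\[
C_E(m):=\max_{c_k\in\partial E}\int\log\max_{1\le k\le m}|z-c_k|\,d\mu_E(z)-\log\cp(E).
\]
The best constant that does not depend on $m$ is
\[
C_E:=\int\log d_E\,d\mu_E-\log\cp(E)\ge C_E(m).
\]
\end{theorem}

These constants are invariant under similarities. If $P_1,\dots,P_m$ are
polynomials whose product $P$ has degree $n$, then \eqref{rti} for their zero
counting measures gives, in the supremum norm,
\begin{equation}\label{poly}
\prod_{j=1}^m\|P_j\|_E\le e^{nC_E(m)}\|P\|_E\le e^{nC_E}\|P\|_E .
\end{equation}
The bound with $M_E:=e^{C_E}$ is due to Pritsker \cite{Pr1}.

Two sets had been studied earlier. For a closed disk $D$, Mahler \cite{Ma}
obtained $M_D=2$, and the work of Boyd \cite{Boy} gives
\[
C_D(m)=\frac m\pi\int_0^{\pi/m}\log\Bigl(2\cos\frac t2\Bigr)dt .
\]
For the segment $I:=[-2,2]$, Borwein \cite{Bor} extended the two-factor results
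of Aumann \cite{Au} and Kneser \cite{Kn} to
\begin{equation}\label{bor}
\prod_{j=1}^m\|P_j\|_I\le B_n\|P\|_I,\qquad
B_n:=2^{n-1}\prod_{k=1}^{[n/2]}\Bigl(1+\cos\frac{2k-1}{2n}\pi\Bigr)^2,
\end{equation}
where equality is attained by the Chebyshev polynomial. We have $C_I(m)=C_I=C_*$
for all $m\ge2$, and $n^{-1}\log B_n\to C_*$, where
\[
C_*:=\int\log(2+|x|)\,d\mu_I(x)=\frac{4G}{\pi}=1.16624\ldots,\qquad
e^{C_*}=3.20991\ldots
\]

By a {\em continuum} we mean a connected compact set with more than one point.
Pritsker \cite{Pr1,Pr2} showed that $M_E\le4$ for every continuum, and
conjectured that
\begin{equation}\label{conj}
2\le M_E\le M_I=3.20991\ldots
\end{equation}
Pritsker and Ruscheweyh \cite{PR1} proved the lower bound for all compact sets,
using an argument of Solynin for the connected case. They proved the upper bound
when $E$ contains a diameter of a disk that contains $E$. They also obtained
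$M_E<2+4.02/\pi\approx3.2796$ for continua that contain the centroid of $\mu_E$,
and $M_E<2+4/\pi\approx3.2732$ for convex sets. Baernstein, Laugesen and
Pritsker \cite{BLP} proved the upper bound in \eqref{conj} for centrally
symmetric continua containing their center; see also \cite{PR2} for sets with
rotational symmetry. The conjecture is repeated in \cite[Section 2]{PS}, and to
our knowledge it has remained open.

\section{Main results}

Our first theorem proves \eqref{conj} for all continua, with a remainder term.
Recall that $2\le\diam E/\cp(E)\le4$ for a continuum \cite[Section 5.3]{Ra}.

\begin{theorem}\label{upper}
If $E\subset\C$ is a continuum, then
\begin{equation}\label{main}
C_E\le\frac{4G}{\pi}-\frac1{300}\log\frac{4\cp(E)}{\diam E}.
\end{equation}
In particular, $C_E\le4G/\pi$, with equality if and only if $E$ is a segment.
\end{theorem}

The remainder has the correct order, although $1/300$ is not optimal. Indeed,
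the ellipse $z=e^{i\theta}+be^{-i\theta}$, $0\le b<1$, has capacity $1$ and
diameter $2(1+b)$, and $d_E(z)\ge(1+b)(1+|\cos\theta|)$ on it. Hence
$C_E\ge C_*-\log(4\cp(E)/\diam E)$ for these sets.

\begin{corollary}\label{cor}
Let $E$ be a continuum, let $m\ge2$, and let $\nu_j$ be as in Theorem
\ref{PS}. Then
\[
\sum_{j=1}^m\sup_E p_{\nu_j}\le\frac{4G}{\pi}+\sup_E\sum_{j=1}^m p_{\nu_j}.
\]
The constant is best possible on $E$ if and only if $E$ is a segment.
\end{corollary}

The proof of Theorem \ref{upper} projects $\mu_E$ onto a line, in the spirit of
P\'olya's projection theorem \cite{Pol}. Moments of this projection were studied
in \cite{BLP}, where the segment is shown to maximize all convex ones. The
function $\log(2+|x|)$ that we need is not convex, and the distance $d_E$ also
depends on the other coordinate. We therefore prove a quantitative inequality on
the line (Lemma \ref{line}), and show by the area theorem that its gain exceeds
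the contribution of the other coordinate.

The next result extends the lower bound $C_E\ge\log2$ of \cite{PR1} to each
fixed number of potentials.

\begin{theorem}\label{lower}
Let $E\subset\C$ be compact, $\cp(E)>0$, and let $m\ge2$. Then
$C_E(m)\ge C_D(m)$. Equality holds if and only if $\partial U\subset E\subset U$
for some closed disk $U$.
\end{theorem}

Thus every continuum satisfies the sharp bounds $C_D(m)\le C_E(m)\le4G/\pi$ for
all $m\ge2$.

\section{Polynomials of a given degree}

Theorem \ref{upper} shows that \eqref{poly} holds with the constant
$e^{nC_*}$ on every continuum. This is still about twice $B_n$ for large $n$.
Pritsker and Ruscheweyh \cite[Section 3]{PR1} refined \eqref{conj} by
conjecturing that the best constant for degree $n$ on any continuum lies between
$2^{n-1}$ and $B_n$. The remainder in \eqref{main} allows us to prove this upper
bound for all large degrees.

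\begin{theorem}\label{degree}
There is an absolute constant $n_0$ with the following property. If $E$ is a
continuum and $P=P_1\cdots P_m$ is a polynomial of degree $n\ge n_0$, then
\[
\prod_{j=1}^m\|P_j\|_E\le B_n\|P\|_E .
\]
\end{theorem}

The constant $B_n$ is attained on segments, and $n_0$ depends neither on $E$ nor
on $m$. We have not computed $n_0$. The degrees $n<n_0$, and the conjectured
lower bound $2^{n-1}$, are not settled here.

\section{Proofs}

We write $z=x+iy$ and $t=\xi+i\eta$. The Green function of a compact set $E$ is
$g_E:=p_{\mu_E}-\log\cp(E)$. It vanishes everywhere on $E$ if $E$ is a
continuum. See \cite{Ra} for potential theory and \cite{Po} for the area
theorem.

For $x=2\cos\theta\in I$ we have $d\mu_I=d\theta/\pi$ on $[0,\pi]$,
$p_{\mu_I}(x)=0$, and
\begin{equation}\label{cheb}
\frac1\pi\int_0^\pi\log|x-2\cos\phi|\cos j\phi\,d\phi=-\frac{\cos j\theta}{j},
\qquad j\ge1 .
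\end{equation}
Define
\[
s=s(x):=1-\frac{x^2}4=\sin^2\theta,\qquad
N(x):=\frac2\pi\sum_{j=0}^\infty\frac{s^j}{2j+1}
=\frac2\pi\frac{\operatorname{artanh}\sqrt s}{\sqrt s}\ge\frac2\pi .
\]
The following lemma is an explicit form, on $I$, of the representation of
$\log d_E$ as a potential that is used in \cite{Boy,Pr1,PS}.

\begin{lemma}\label{kernel}
The measure $N\,d\mu_I$ has mass $1$, and for $x\in I$,
\begin{align}
\int\log|x-\xi|\,N(\xi)\,d\mu_I(\xi)&=\log(2+|x|)-C_*,\label{potN}\\
\int\log|x-\xi|\,s(\xi)\,d\mu_I(\xi)&=(x^2-2)/8.\label{pots}
\end{align}
Moreover, $N-s/2\ge0.53$ on $I$, and $N-s/2\le2/\pi$ for $0.9\le|x|\le2$.
\end{lemma}

\noindent{\it Proof.} Formula \eqref{pots} follows from \eqref{cheb} with $j=2$.
For $0<\omega<\pi/2$ and $\rho=\tan^2(\omega/2)$, the Poisson kernel
\[
\frac{\cos\omega}{1-s\sin^2\omega}=\frac{1-\rho^2}{|1+\rho e^{2i\theta}|^2}
=1+2\sum_{j=1}^\infty(-\rho)^j\cos2j\theta
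\]
is a probability density with respect to $\mu_I$. By \eqref{cheb}, its potential
on $I$ is
\[
\log|1+\rho e^{2i\theta}|=\tfrac12\log(1-s\sin^2\omega)+\log(1+\rho).
\]
The mean of these densities over $\omega\in(0,\pi/2)$ is $N$. Since
\[
\frac1\pi\int_0^{\pi/2}\log(1-s\sin^2\omega)\,d\omega
=\log\frac{1+\sqrt{1-s}}2=\log\frac{2+|x|}4,
\]
we obtain \eqref{potN} up to an additive constant. Integration against $\mu_I$
determines the constant.

As a function of $s$, the difference $N-s/2$ is convex. At $s=1/2$ its value is
$0.5435\ldots$ and its derivative is $-0.0202\ldots$, so it exceeds $0.53$ for
$0\le s\le1$. Its values at $s=0$ and $s=4/5$ are $2/\pi$ and
$0.6275\ldots<2/\pi$. Finally, $s<4/5$ when $|x|\ge0.9$. \db

\begin{lemma}\label{line}
Let $J=[-\alpha,\beta]\subset I$ with $\alpha,\beta\ge0.9$. If $\nu$ is a
probability measure on $J$ with $p_\nu\le\gamma$ on $J$, then
\[
\int\log(2+|x|)\,d\nu\le C_*+0.22\,\gamma+\frac1{16}\Bigl(\int x^2d\nu-2\Bigr)
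+\Bigl(\frac2\pi-0.53\Bigr)\log\frac4{\alpha+\beta}.
\]
\end{lemma}

\noindent{\it Proof.} Put $\psi:=N-s/2-0.53\ge0$, so that
$\int\psi\,d\mu_I=0.22$. Lemma \ref{kernel}, Fubini's theorem and
$\int p_\nu\,d\mu_I=0$ give
\[
\int\log(2+|x|)\,d\nu=C_*+\int p_\nu N\,d\mu_I
=C_*+\frac1{16}\Bigl(\int x^2d\nu-2\Bigr)+\int p_\nu\psi\,d\mu_I .
\]
We have $p_\nu\le\gamma+g_J$ in $\C$ by the maximum principle. The function
$g_J$ vanishes on $J$, and $\psi\le2/\pi-0.53$ on $I\setminus J$. It remains to
note that
\[
\int g_J\,d\mu_I=\int p_{\mu_I}\,d\mu_J-\log\cp(J)=\log\frac4{\alpha+\beta}.
\]
\db

After a similarity, a continuum $E$ has capacity $1$, and the conformal map of
$|\zeta|>1$ onto the unbounded component of $\C\setminus E$ is
\begin{equation}\label{norm}
F(\zeta)=\zeta+\frac{b_1}{\zeta}+\frac{b_2}{\zeta^2}+\cdots,\qquad
b_1=1-\delta,\quad0\le\delta\le1 .
\end{equation}

\begin{lemma}\label{area}
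Under the normalization \eqref{norm}, we have $\int z\,d\mu_E=0$ and
\begin{equation}\label{mom}
\int x^2d\mu_E\le X:=\frac{(2-\delta)(4-\delta)}4,\qquad
\int y^2d\mu_E\le\frac{\delta(2+\delta)}4 .
\end{equation}
Furthermore, every $t\in E$ satisfies
\begin{equation}\label{ell}
|t|^2+k\eta^2\le4(1-r),\qquad k:=\frac{3(1-\delta)}{1+\delta},\quad
r:=\frac{2\delta^2}{3(1+\delta)} .
\end{equation}
\end{lemma}

\noindent{\it Proof.} The measure $\mu_E$ is the image of $d\theta/(2\pi)$ under
the boundary values of $F$. Hence $\int z\,d\mu_E=0$ and $\int z^2d\mu_E=2b_1$.
The area theorem $\sum j|b_j|^2\le1$ gives
\[
\int|z|^2d\mu_E=1+\sum_{j\ge1}|b_j|^2\le\frac{3+b_1^2}2,
\]
and \eqref{mom} follows. For $t\in E$, the function
\[
\sqrt{F(\zeta^2)-t}=\zeta-\frac t{2\zeta}
+\Bigl(\frac{b_1}2-\frac{t^2}8\Bigr)\frac1{\zeta^3}+\cdots
\]
is univalent in $|\zeta|>1$. With $q=|t|^2/4$, the area theorem yields
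\[
1\ge q+\tfrac34|b_1-t^2/4|^2=q+\tfrac34(q-b_1)^2+\tfrac34b_1\eta^2 .
\]
Inserting $(q-b_1)^2\ge\frac43\delta(q-b_1)-\frac49\delta^2$, we obtain
\eqref{ell}. \db

\noindent{\it Proof of Theorem \ref{upper}.} Normalize $E$ by \eqref{norm}. The
remainder in \eqref{main} is at most $(\log2)/300$, so \eqref{main} holds
whenever $M_E\le3.2021$.

Suppose first that $\delta\ge3/7$. Then $r\ge3/35$ and $b_1\le4/7$. Since
$d_E(z)\le2\sqrt{1-r}+|z|$ by \eqref{ell}, Jensen's inequality gives
\[
M_E\le2\sqrt{1-r}+\sqrt{(3+b_1^2)/2}\le2\sqrt{32/35}+\sqrt{163/98}<3.2021 .
\]

Assume from now on that $\delta\le3/7$, so that $r\le3/35$ and $r\le\delta/4$.
Dilate $E$ by the factor $K:=(1-r)^{-1/2}$, and write $\mu=\mu_E$ for the new
set. Its capacity is $K=:e^\gamma$, the bounds \eqref{mom} are multiplied by
$K^2$, and $|t|^2+k\eta^2\le4$ on $E$. Let $J=[-\alpha,\beta]\subset I$ be the
projection of $E$ onto the real axis, and put
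\[
W:=\alpha+\beta,\qquad\lambda:=\int|x|\,d\mu,\qquad
R(x):=x^2+4+2\max(\alpha x,-\beta x).
\]
Note that $\alpha,\beta\ge0$, because $\int x\,d\mu=0$. For $z,t\in E$,
\[
|z-t|^2\le x^2+y^2+4-2x\xi-k\eta^2-2y\eta\le R(x)+(1+1/k)y^2 .
\]
Since $R\ge4$, we have $d_E(z)^2\le R(x)\bigl(1+\frac14(1+1/k)y^2\bigr)$. Set
\[
T:=\frac12\int\log R\,d\mu,\qquad
v:=\frac14\Bigl(1+\frac1k\Bigr)\frac{\delta(2+\delta)}4
=\frac{\delta}{24}\Bigl(1+\delta+\frac3{1-\delta}\Bigr).
\]
Jensen's inequality and \eqref{mom} now give
\begin{equation}\label{CT}
C_E\le T+\tfrac12\log(1+K^2v)-\log K=T+\tfrac12\log(1-r+v)\le T+\frac{v-r}2 .
\end{equation}
Here $v-r\le0.28\,\delta-\frac7{15}\delta^2\le0.042$. If $e^T\le3.1$, then
$M_E\le3.1e^{0.021}<3.2$, and we are done.

Let $e^T>3.1$. As $R\le(2+|x|)^2$, Jensen's inequality gives $\lambda>1.1$.
Integration of $(x+\alpha)(\beta-x)\ge0$ shows that
$\int x^2d\mu\le\alpha\beta$, while $\max(\alpha x,-\beta x)\le\alpha\beta$ on
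$J$. Hence $9.61<\int R\,d\mu\le4+3\alpha\beta$, that is, $\alpha\beta>1.87$.
Since $\alpha,\beta\le2$, we conclude that
\[
\alpha>0.9,\qquad\beta>0.9,\qquad W>2.7 .
\]
Let $x_\pm:=\max(\pm x,0)$. Then
$R=(2+|x|)^2-2(2-\alpha)x_+-2(2-\beta)x_-$, so that
\[
\tfrac12\log R\le\log(2+|x|)-\frac{(2-\alpha)x_++(2-\beta)x_-}{16},\qquad x\in J .
\]
Both $x_+$ and $x_-$ have integral $\lambda/2$. By convexity,
$\log(4/W)\le\frac5{16}(4-W)$ for $2.7\le W\le4$. Therefore
\begin{equation}\label{T}
T\le\int\log(2+|x|)\,d\mu-\frac{(4-W)\lambda}{32}
\le\int\log(2+|x|)\,d\mu-0.11\log\frac4W .
\end{equation}

Let $\nu$ be the projection of $\mu$ onto the real axis. Because $E$ is
connected, every $x\in J$ is the real part of some $z\in E$. Thus
$p_\nu(x)\le p_\mu(z)=\gamma$, and Lemma \ref{line} applies. We combine it with
\eqref{CT} and \eqref{T}, using
\[
\log\frac{4\cp(E)}{\diam E}\le\gamma+\log\frac4W
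\qquad\text{and}\qquad\frac2\pi-0.53+\frac1{300}<0.11 .
\]
The result is
\begin{equation}\label{last}
C_E-C_*+\frac1{300}\log\frac{4\cp(E)}{\diam E}
\le\Bigl(0.22+\frac1{300}\Bigr)\gamma+\frac{K^2X-2}{16}+\frac{v-r}2 .
\end{equation}
Since $\gamma\le r/(2(1-r))\le\frac{35}{64}r$, the first term on the right is at
most $r/8$. The bound $r\le\delta/4$ gives $K^2X\le2-\delta$, whence
$K^2X=X+rK^2X\le X+(2-\delta)r$. Consequently, $16$ times the right side of
\eqref{last} is at most
\[
X-2+8v-(4+\delta)r
=\delta\Bigl(\frac1{1-\delta}+\frac2{1+\delta}-\frac{19}6-\frac\delta{12}\Bigr).
\]
The convex function $1/(1-\delta)+2/(1+\delta)$ equals $3$ at $\delta=0$ and
$3.15$ at $\delta=3/7$. Both values are less than $19/6$, and \eqref{main} is
proved.

If $C_E=C_*$, then $\diam E=4\cp(E)$ by \eqref{main}. This forces $\delta=0$ in
\eqref{ell}. The area theorem then gives $F(\zeta)=\zeta+1/\zeta$, so $E$ is a
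segment. \db

\noindent{\it Proof of Corollary \ref{cor}.} Combine Theorems \ref{PS} and
\ref{upper} with $C_I(m)=C_*$. \db

\noindent{\it Proof of Theorem \ref{lower}.} We use Siciak's product theorem
\cite{Si}, \cite[Theorem 5.1.8]{Kl} in the following form. Let $E_1,\dots,E_l$
be compact plane sets of positive capacity. If $u$ is plurisubharmonic in
$\C^l$, $u(w)\le\log^+|w|+O(1)$, and $u\le0$ on $E_1\times\dots\times E_l$, then
$u(w)\le\max_j g_{E_j}(w_j)$ in $\C^l$.

Assume that $\cp(E)=1$, and let $Q_n$ be the Fekete polynomials of $E$. Then
$\|Q_n\|_E^{1/n}\to1$, and $n^{-1}\log|Q_n|\to g_E$ uniformly near infinity
\cite[Section 5.5]{Ra}. For $c\in\C^m$ put $d_c(z):=\max_k|z-c_k|$, and define
\[
u_n(c,\tau):=\frac1n\sum_{Q_n(z)=\tau^n}\log d_c(z),\qquad(c,\tau)\in\C^{m+1},
\]
counting roots with multiplicity. The function $e^{u_n}$ is continuous. Off the
finitely many hyperplanes $\tau=\text{const}$ on which roots coincide, the roots
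are locally holomorphic in $\tau$, so $u_n$ is plurisubharmonic there. By
removal of singularities it is plurisubharmonic in $\C^{m+1}$, and it has the
required growth.

For $c\in E^m$ and $|\tau|\le1$, split $Q_n-\tau^n$ into $m$ factors by
assigning each root to a farthest point $c_k$. Then \eqref{poly} gives
$u_n\le C_E(m)+n^{-1}\log(\|Q_n\|_E+1)$. By the product theorem,
\begin{equation}\label{sic}
u_n(c,\tau)\le C_E(m)+o(1)+\max\bigl(g_E(c_1),\dots,g_E(c_m),\log^+|\tau|\bigr).
\end{equation}
Near infinity, the inverses of the functions $Q_n^{1/n}(z)=z+O(1)$ converge
uniformly to a univalent function $\Psi(\zeta)=\zeta+\sum_{j\ge0}a_j\zeta^{-j}$
with $g_E(\Psi(\zeta))=\log|\zeta|$. Take a large $\rho$, put $\tau=\rho$ and
$c_k=\Psi(\rho e^{i\phi_k})$ in \eqref{sic}, and let $n\to\infty$. We obtain
\[
\frac1{2\pi}\int_0^{2\pi}\log d_c(\Psi(\rho e^{i\theta}))\,d\theta\le C_E(m)+\log\rho .
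\]
For real $\phi$, let $J_k$ be the interval of length $2\pi/m$ centered at
$\phi+\pi+2\pi k/m$. It follows that, for all $\phi_1,\dots,\phi_m$,
\begin{equation}\label{arcs}
\sum_{k=1}^m\frac1{2\pi}\int_{J_k}
\log\frac{|\Psi(\rho e^{i\theta})-\Psi(\rho e^{i\phi_k})|}{\rho}\,d\theta\le C_E(m).
\end{equation}
We now adapt Solynin's averaging argument from \cite{PR1}. The function
\[
L(w,\zeta):=\log\frac{\Psi(w)-\Psi(\zeta)}{w-\zeta}
\]
is a power series in $1/w$ and $1/\zeta$ without constant term. Hence, for
$\phi_k=\phi+2\pi k/m$, the mean over $\phi$ of the left side of \eqref{arcs} is
$C_D(m)$. Thus $C_E(m)\ge C_D(m)$.

Suppose that equality holds. Then \eqref{arcs} is an equality for these
$\phi_k$, for every $\phi$ and every large $\rho$. The derivative of its left
side with respect to $\phi_m$, with the intervals $J_k$ fixed, must therefore
vanish. The term $\log|w-\zeta|$ contributes nothing to this derivative, by
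symmetry. So the analytic function
\[
\zeta\int_{-\pi/m}^{\pi/m}\frac{\partial L}{\partial\zeta}(-\zeta e^{i\omega},\zeta)\,d\omega
\]
is real near infinity, and hence is identically zero. If $l\ge1$ is the least
index with $a_l\ne0$, then the terms of lowest degree in $L$ are
$-a_l\sum_{j=1}^lw^{-j}\zeta^{j-l-1}$. The coefficient of $\zeta^{-l-1}$ in the
last display is then
\[
-2a_l\sum_{j=1}^l(l+1-j)\frac{\sin j(\pi-\pi/m)}j .
\]
This is not zero, by the Fej\'er--Jackson inequality
$\sum_{j=1}^l j^{-1}\sin j\theta>0$ for $l\ge1$ and $0<\theta<\pi$. Hence
$\Psi(\zeta)=\zeta+a_0$.

By the identity principle, $g_E(z)=\log|z-a_0|$ in the unbounded component of
$\C\setminus E$. Since $g_E>0$ there, the polynomial hull of $E$ contains
$U:=\{|z-a_0|\le1\}$. The capacities agree, so $\mu_E=\mu_U$ and
$\partial U\subset\partial E$. If $\partial E$ had a point outside $U$, we could
move a vertex of a suitable regular $m$-gon inscribed in $\partial U$ radially
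to that point. This increases its distance to every point of $\partial U$, and
gives $C_E(m)>C_D(m)$. Thus $E\subset U$. The converse follows from the maximum
principle. \db

For the proof of Theorem \ref{degree}, let $P(z)=\prod_{k=1}^n(z-z_k)$, and let
$a\ne b$ be points of a continuum $E$. Define
\[
d_{a,b}(z):=\max(|z-a|,|z-b|),\qquad
h_{a,b}(z):=1-\frac{|a-b|^2}{(|z-a|+|z-b|)^2}\in[0,1),
\]
\[
\Delta_{a,b}:=\log(B_n\|P\|_E)-\sum_{k=1}^n\log d_{a,b}(z_k).
\]
When $a=-2$ and $b=2$, we write simply $d$, $h$ and $\Delta$. The inequality
$\Delta_{a,b}\ge0$ belongs to the two-factor problem of Aumann and Kneser, and we
claim no novelty for it. What we need is the following strengthening.

\begin{lemma}\label{two}
If $n$ exceeds an absolute constant, then
$\sum_{k=1}^nh_{a,b}(z_k)\le48\,\Delta_{a,b}$. Moreover, if $\pm2\in E$ and
$\Delta=o(n)$ along a sequence of such continua and polynomials, with
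$n\to\infty$, then $n^{-1}\sum\delta_{z_k}\to\mu_I$ weakly.
\end{lemma}

\noindent{\it Proof.} By similarity, let $a=-2$ and $b=2$. Put
\[
S(z):=|z+2|+|z-2|,\qquad\hat z:=2\,\frac{|z+2|-|z-2|}{S(z)}\in I .
\]
Then $2+|\hat z|=4d(z)/S(z)$, and $\hat z=z$ on $I$. Write
$(2+z)/(2-z)=\rho e^{i\phi}$, and let $\phi'$ be the corresponding angle for a
point $w$. We have $\hat z=2(\rho-1)/(\rho+1)$, and direct calculation gives
\[
h(z)=s(\hat z)\sin^2\frac\phi2,\qquad
\frac{16|z-w|^2}{S(z)^2}
=\frac{(\hat z-\hat w)^2+4s(\hat z)s(\hat w)\sin^2\frac{\phi-\phi'}2}
{1-s(\hat w)\sin^2\frac{\phi'}2}.
\]
Now $(\hat z-\hat w)^2\le16$, and the Cauchy--Schwarz inequality gives
$\sin^2\frac\phi2\le5\bigl(\sin^2\frac{\phi'}2+\frac14\sin^2\frac{\phi-\phi'}2\bigr)$.
Hence the last quotient is at least
$(\hat z-\hat w)^2\bigl(1+\frac15s(\hat w)h(z)\bigr)$. Since
$\log(1+u)\ge5u/6$ on $[0,1/5]$, it follows that
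\[
\frac{|z-w|}{d(z)}\ge\frac{|\hat z-\hat w|}{2+|\hat z|}
\exp\frac{(4-\hat w^2)h(z)}{48}.
\]
By continuity, this also holds when $z$ or $w$ is $\pm2$.

Put $x_k:=\hat z_k$, $H:=\sum h(z_k)$ and $\varepsilon:=H/(48n)\le1/48$. As $E$
is connected and contains $\pm2$, every $x\in I$ equals $\hat w$ for some
$w\in E$. Therefore
\begin{equation}\label{proj}
\sum_{k=1}^n\log\frac{|x-x_k|}{2+|x_k|}\le\Delta-\log B_n-n\varepsilon(4-x^2),
\qquad x\in I .
\end{equation}
Let $\tau:=n^{-1}\sum\delta_{x_k}$ and $\vartheta:=C_*+(\Delta-\log B_n)/n$. By
\eqref{proj}, the function
\[
q(x):=\frac{\Delta-\log B_n}n+\int\log(2+|\xi|)\,d\tau(\xi)-p_\tau(x)
\]
is nonnegative on $I$. By \eqref{potN}, $\int qN\,d\mu_I=\vartheta$. Using
\eqref{cheb} and $N\ge2/\pi$, we find, with $x=2\cos\theta$, that
\begin{equation}\label{four}
\Bigl|\int\cos j\theta\,d\tau\Bigr|=j\Bigl|\int q\cos j\theta\,d\mu_I\Bigr|
\le\frac\pi2j\vartheta,\qquad j\ge1 .
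\end{equation}

If $\Delta\ge n/48$, then $H\le48\Delta$ is trivial. Otherwise
$\vartheta\le1/13$ for large $n$, because $n^{-1}\log B_n\to C_*$. Then
\eqref{four} gives
\begin{equation}\label{spread}
\int x^2d\tau-2\Bigl|\int x\,d\tau\Bigr|\ge2-4\pi\vartheta\ge1 .
\end{equation}
We move the points $x_k$ by the map $\chi(x):=x+\varepsilon x(4-x^2)$. It takes
$I$ onto itself, and satisfies $|\chi(x)|\ge|x|$ and
\[
0<\frac{\chi(x)-\chi(x_k)}{x-x_k}=1+\varepsilon(4-x^2-xx_k-x_k^2),\qquad x\in I .
\]
Hence \eqref{proj} and \eqref{spread} imply that
\[
\sum_{k=1}^n\log\frac{|\chi(x)-\chi(x_k)|}{2+|\chi(x_k)|}
\le\Delta-\log B_n-n\varepsilon,\qquad x\in I .
\]
By \eqref{bor} for linear factors, the maximum of the left side is at least
$-\log B_n$. Thus $\Delta\ge n\varepsilon=H/48$.

If $\Delta=o(n)$, then $\vartheta\to0$, so $\tau\to\mu_I$ by \eqref{four}. Also
$H=o(n)$, so all but $o(n)$ of the zeros lie within $o(1)$ of $I$, and hence
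within $o(1)$ of the corresponding points $x_k$. This proves the second
assertion. \db

\noindent{\it Proof of Theorem \ref{degree}.} For monic factors we have
$\prod\|P_j\|_E\le\prod d_E(z_k)$. Suppose, to the contrary, that for infinitely
many $n$ there are a continuum $E$ and a monic $P$ of degree $n$ with
$\prod d_E(z_k)>B_n\|P\|_E$. Normalize so that $\diam E=4$ and $\pm2\in E$. Then
$|\xi|\le2$ on $E$, and our assumption reads
\begin{equation}\label{contra}
\Gamma:=\sum_{k=1}^n\log\frac{d_E(z_k)}{d(z_k)}>\Delta\ge0 .
\end{equation}
By \eqref{poly}, $C_E>n^{-1}\log B_n\to C_*$. Theorem \ref{upper} therefore
gives $\cp(E)\to1$. It follows from \eqref{ell} that $\delta\to0$, so the maps
\eqref{norm} converge to $\zeta+1/\zeta$ by the area theorem. Thus $E$ lies
within $o(1)$ of a segment of length $4$. Since $\pm2\in E$, we have
\[
\epsilon_n:=\max_{t\in E}|\eta|\to0 .
\]
As $d_E\le d+\epsilon_n$ and $d\ge2$, \eqref{contra} shows that $\epsilon_n>0$
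and $\Delta=o(n)$. By Lemma \ref{two}, the zeros have limit distribution
$\mu_I$. Because $\int d\mu_I(x)/|x\pm2|=\infty$, we obtain
\[
L_n^\pm:=\frac1n\sum_{|z_k\pm2|\le1}\frac1{|z_k\pm2|+2\epsilon_n}\to\infty .
\]
We also note that $d(z)\ge S(z)/2\ge\sqrt{4+y^2}$, whence
\begin{equation}\label{yh}
\frac{y^2}{d(z)^2}\le\frac{y^2}{4+y^2}\le h(z),\qquad z\in\C .
\end{equation}

We claim that there are positive numbers $\kappa_n\to0$ such that
\begin{equation}\label{tip}
\eta^2\le\kappa_n(u+\Delta/n),\qquad t=\xi+i\eta\in E,\quad u:=2-|\xi| .
\end{equation}
If $u\ge\epsilon_n$, then $\eta^2\le\epsilon_nu$. So let $u<\epsilon_n$. By
symmetry we may assume that $\xi<0$, and then $|t+2|\le2\epsilon_n$. We apply
Lemma \ref{two} to both pairs $(-2,2)$ and $(t,2)$.

If $d(z)=|z+2|$, then \eqref{yh} gives
\[
|z-t|^2\ge d(z)^2-2(x+2)u-2y\eta\ge d(z)^2\bigl(1-u-|\eta|\sqrt{h(z)}\bigr).
\]
If $d(z)=|z-2|$, then $d_{t,2}(z)\ge d(z)$. In both cases, for large $n$,
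\[
\log\frac{d(z)}{d_{t,2}(z)}\le u+|\eta|\sqrt{h(z)}\le u+\eta^2+\frac{h(z)}4 .
\]
Summing over the zeros and using Lemma \ref{two}, we obtain
\begin{equation}\label{Dt}
\Delta_{t,2}\le13\Delta+n(u+\eta^2).
\end{equation}
Next, if $\ell$ is the distance from $z$ to the line through $a$ and $b$, then
\[
h_{a,b}(z)\ge\frac{|z-a|+|z-b|-|a-b|}{|z-a|+|z-b|}
\ge\frac{\ell^2}{2|z-a|\,(|z-a|+|z-b|)} .
\]
The lines of our two pairs meet at $2$, at an angle whose sine is at least
$|\eta|/4$. For $|z+2|\le1$, the distances from $z$ to these lines therefore add
up to at least $3|\eta|/4$. Moreover, $|z-a|+|z-b|\le7$ for both pairs when $n$
is large. Hence
\[
h(z)+h_{t,2}(z)\ge\frac{\eta^2}{50(|z+2|+2\epsilon_n)},\qquad|z+2|\le1 .
\]
Lemma \ref{two} and \eqref{Dt} now yield
\[
\frac{L_n^+\eta^2}{50}\le\frac{48}n(\Delta+\Delta_{t,2})
\le48\Bigl(\frac{14\Delta}n+u+\eta^2\Bigr).
\]
Since $L_n^+\to\infty$, this proves \eqref{tip}.

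Finally, let $z\in\C$ and $t\in E$, and take $n$ so large that $\kappa_n\le1$.
Using $0\le u\le2$ and \eqref{tip}, we have
\begin{align*}
|z-t|^2&\le(|x|+2-u)^2+(|y|+|\eta|)^2\\
&\le d(z)^2-2u+\sqrt{\kappa_n}\,y^2+\frac{2\eta^2}{\sqrt{\kappa_n}}
\le d(z)^2+\sqrt{\kappa_n}\Bigl(y^2+\frac{2\Delta}n\Bigr).
\end{align*}
By \eqref{yh} and Lemma \ref{two}, it follows that
\[
\Gamma\le\sqrt{\kappa_n}\sum_{k=1}^n\Bigl(\frac{h(z_k)}2+\frac\Delta{4n}\Bigr)
\le25\sqrt{\kappa_n}\,\Delta\le\Delta
\]
for large $n$. This contradicts \eqref{contra}. \db

\end{document}
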